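\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\mathrm i}
\newcommand{\Qi}{\mathbb Q(\im)}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\mim}{\operatorname{mim}}
\newcommand{\AF}{\textup{\textsc{AntiFactor}}}

\title{The Optimal Base for Anti-Factor\\
Parameterized by Treewidth and List Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of $\AF_x$ is a graph with a list of at most $x$ forbidden degrees
at each vertex, and a solution is a set of edges that avoids all of them.
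Marx, Sankar, and Schepper solved this problem in time
$(x+1)^{(\omega+1)\tw}n^{O(1)}$, where $\tw$ is the width of a given tree
decomposition and $\omega$ is the matrix multiplication exponent. For $x\ge3$
they showed that a base below $x+1$ contradicts the Strong Exponential Time
Hypothesis.

We close this gap with a randomized algorithm that runs in time
$(x+1)^{\tw}n^{O(1)}$, and we extend the lower bound to all $x\ge2$. We also
give a deterministic algorithm with base $\lfloor 5(x+1)/4\rfloor$, which is
optimal for $x=2$ and within a factor $5/4$ of optimal for larger $x$. Both
algorithms determine all sizes that a solution can have.

Finally, we disprove the conjecture of Marx, Sankar, and Schepper that the size
$h$ of a largest half-induced matching governs the size of representative sets.
There are lists for which both the representative sets and, under the same
hypothesis, the running time need base $2^{\Omega(h)}$.
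\end{abstract}

\section{Introduction}

Many generalizations of perfect matching ask for a set of edges whose degree at
each vertex lies in a prescribed set~\cite{Lovasz}. Cornu\'ejols~\cite{Cornuejols}
gave a polynomial-time algorithm for the case where no prescribed set has a gap
of two or more consecutive integers. Larger gaps make the problem NP-hard, and
one then asks for the best running time on graphs of bounded treewidth. Marx,
Sankar, and Schepper answered this question for finite sets of allowed
degrees~\cite{MSS21}. They then turned to finite sets of \emph{forbidden}
degrees~\cite{MSS}.

\begin{definition}[\AF]
An instance of $\AF_x$ is a simple graph $G=(V,E)$ with a list
$X_v\subseteq\N=\{0,1,\dots\}$ of size at most $x$ for each $v\in V$. A
\emph{solution} is a set $S\subseteq E$ with $\deg_S(v)\notin X_v$ for all $v$.
The question is whether a solution exists. In $X$-\AF, all lists are equal to a
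fixed finite set $X$.
\end{definition}

Throughout, $n=|V|$ and $m=|E|$. A bound in terms of $\tw$ or $\pw$ assumes that
a tree or path decomposition of that width is part of the input. Lower bounds
assume the Strong Exponential Time Hypothesis (SETH)~\cite{IP}. All reductions
are deterministic, so they also apply to randomized algorithms if SETH is
assumed for bounded-error algorithms.

For $x\le1$ the problem is covered by Cornu\'ejols' algorithm. For larger $x$,
the best previous bounds that we know of are the following.

\begin{theorem}[Theorem~1.4, Corollary~3.8, and Theorem~5.5 in~\cite{MSS}]
\label{thm:old}
$\AF_x$ has deterministic algorithms with running times
$(x+1)^{(\omega+1)\tw}n^{O(1)}$ and $(x+1)^{\omega\cdot\pw}n^{O(1)}$. For
$x\ge3$ and $\epsilon>0$, it has no algorithm with running time
$(x+1-\epsilon)^{\pw}n^{O(1)}$, unless SETH fails.
\end{theorem}

A second method gives $(x+1)^{2.28\pw}2^{o(x\cdot\pw)}n^{O(1)}$
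\cite[Lemma~3.10]{MSS}. All these algorithms maintain representative sets of
partial solutions. They lose time when they compute these sets, and again when
they combine two of them at a join node. Even if $\omega=2$, the upper bound for
treewidth is the cube of the lower bound.

\paragraph*{Our Results.}
We show that the lower bound is the correct one. In the next two theorems $x$
may be part of the input, and the degree of the polynomial factor is an absolute
constant.

\begin{theorem}\label{thm:rand}
There is a randomized algorithm that, given an instance of $\AF_x$ and an
integer $s$, decides in time $(x+1)^{\tw}n^{O(1)}$ whether there is a solution of
size exactly $s$. It has no false positives, and false negatives have
probability at most $1/2$.
\end{theorem}

The algorithm stores no partial solutions. We write each degree constraint as a
sum of $x+1$ geometric sequences that vanishes exactly on the list. A weighted
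count of the solutions then becomes a sum over assignments of $x+1$ states to
the vertices, and a join node is a pointwise product. Random edge weights
prevent solutions of opposite sign from cancelling.

To avoid randomness we need sequences that never change sign. Squaring achieves
this with $2x+1$ terms. Our main technical result is that about five terms for
every four forbidden degrees are enough, wherever these degrees lie.

\begin{theorem}\label{thm:det}
There is a deterministic algorithm that, given an instance of $\AF_x$ with
$x\ge2$ and an integer $s$, decides in time
$\lfloor 5(x+1)/4\rfloor^{\tw}n^{O(1)}$ whether there is a solution of size
exactly $s$.
\end{theorem}

For $x=2$ this lowers the deterministic base from $3^{\omega+1}\ge27$ to $3$.
The lower bound of Theorem~\ref{thm:old} leaves out this case, so we add it.

\begin{theorem}\label{thm:lower}
Let $x\ge2$ and $1\le c<x+1$. Then $\AF_x$ cannot be solved in time
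$c^{\pw}n^{O(1)}$, unless SETH fails.
\end{theorem}

Thus $x+1$ is the optimal randomized base for every $x\ge2$, for both treewidth
and pathwidth. We do not obtain the deterministic base $x+1$ for $x\ge3$. For
those $x$, a factor of at most $5/4$ in the base remains open.

\paragraph*{Fixed Lists.}
For a particular list $X$, the best base can be smaller than $|X|+1$. Call a
finite set $X$ \emph{hard} if $0\in X$ and there is an $a\in\N\setminus X$ with
$a+1,a+2\in X$. For all other finite sets, $X$-\AF\ is trivial or is covered
by~\cite{Cornuejols}. Let $h(X)$ be the size of a largest half-induced matching
of $X$ (see Section~\ref{sec:him} for the definitions). For hard $X$, no base
below $h(X)$ is possible under SETH \cite[Theorem~5.4]{MSS}. Marx, Sankar, and
Schepper conjectured that every subset of $\N^k$ has a representative set of
size $h(X)^{k+o(k)}$ \cite[Conjecture~4.5]{MSS}, as a step towards a matching
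algorithm. We show that the conjecture is false and that, under SETH, there is
no such algorithm.

\begin{theorem}\label{thm:conj}
For every integer $t\ge1$ there is a hard set $X$ with $h(X)\le 8t+3$ and the
following properties.
\begin{enumerate}
\item For every $k\ge1$, some subset of $\N^k$ of size $4^{t\lfloor k/2\rfloor}$
has no representative set other than itself.
\item For $1\le c<2^t$, $X$-\AF\ cannot be solved in time $c^{\pw}n^{O(1)}$,
unless SETH fails.
\end{enumerate}
\end{theorem}

The conjecture fails as soon as $2^t>8t+3$, that is, for $t\ge6$. We do not
determine the optimal base for every individual $X$.

\paragraph*{Earlier Techniques.}
Shirazi and Verstra\"ete~\cite{SV} encoded forbidden degrees as roots of a
polynomial in order to prove existence results. The closest algorithmic
precedent for Theorem~\ref{thm:rand} is the coloring algorithm of Jansen and
Nederlof~\cite{JN} for graphs of small cutwidth. It replaces a compatibility
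matrix by a low-rank matrix with the same support and uses random weights. Its
deterministic version is also slower; Nederlof~\cite{Nederlof} has essentially
closed a gap of this kind for directed $k$-\textsc{Path}. Our passage from edge
sets to vertex states is a holographic transformation in the sense of
Valiant~\cite{Valiant}.

Groenland, Mannens, Nederlof, Piecyk, and Rz\k{a}\.zewski~\cite{GMNPR} introduced
the asymptotic induced matching parameter that we call $\mu$. They proved lower
bounds for graph homomorphism in terms of it, and used random matrices to
separate it from half-induced matchings. The matrices arising in \AF\ are
special, since an entry depends only on the sum of its two indices.
Theorem~\ref{thm:conj} carries their separation over to these matrices.

\paragraph*{Organization.}
Section~\ref{sec:algo} gives both algorithms. Section~\ref{sec:nonneg} constructs
the nonnegative sequences used by the deterministic one. Section~\ref{sec:him}
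contains the counterexample to the conjecture, and Section~\ref{sec:lower} proves
the lower bounds.

\section{Algorithms}\label{sec:algo}

We write $[a,b]$ for an interval of integers and $[r]$ for $[1,r]$. We assume
$n\ge2$ and $X_v\subseteq[0,n]$, as larger degrees cannot occur. We use nice tree
decompositions with introduce edge nodes and with empty bags at the root and the
leaves~\cite{Book}. For a node $t$, let $B_t$ be its bag, and let $V_t$ and $E_t$
be the vertices and edges introduced at or below $t$.

\subsection{Counting with Exponential Sums}

\begin{definition}[Exponential Sum]
An \emph{exponential sum of order $r$} is a function
$f(d)=\sum_{j=1}^r c_j\lambda_j^d$ with $c_j,\lambda_j\in\Qi$ and
$\lambda_j\neq0$. It is given by the list of pairs $(c_j,\lambda_j)$, with real
and imaginary parts written as fractions in binary.
\end{definition}

\begin{lemma}\label{lem:count}
Suppose we are given $G$ with a tree decomposition of width $\tw$, an
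exponential sum $f_v$ of order at most $r$ for each vertex $v$, and an integer
$y_e$ for each edge $e$. Let $L$ be the length of this input. Then the numbers
\begin{equation}\label{eq:Z}
Z_s=\sum_{\substack{S\subseteq E\\ |S|=s}}\ \prod_{e\in S}y_e
    \prod_{v\in V}f_v(\deg_S(v)),\qquad s\in[0,m],
\end{equation}
can be computed deterministically in time $r^{\tw}L^{O(1)}$.
\end{lemma}

\begin{proof}
We may assume that $r$ is the largest order that occurs, so $r\le L$. After
padding with zero coefficients, write
$f_v(d)=\sum_{j=1}^r c_{v,j}\lambda_{v,j}^d$. Let $z$ be an indeterminate. For an
edge $e=uv$ and an assignment $\tau$ of states in $[r]$ that is defined on $u$
and $v$, put
\[
W_e(\tau)=1+z\,y_e\,\lambda_{u,\tau(u)}\lambda_{v,\tau(v)}.
\]
Expanding the product of the $f_v$ and exchanging the sums gives
\begin{align}
\sum_{s=0}^m Z_sz^s
&=\sum_{\tau\colon V\to[r]}\ \prod_{v\in V}c_{v,\tau(v)}
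  \sum_{S\subseteq E}\ \prod_{uv\in S}
  z\,y_{uv}\,\lambda_{u,\tau(u)}\lambda_{v,\tau(v)}\notag\\
&=\sum_{\tau\colon V\to[r]}\ \prod_{v\in V}c_{v,\tau(v)}
  \prod_{e\in E}W_e(\tau).\label{eq:spin}
\end{align}
For each node $t$ and each $\sigma\colon B_t\to[r]$ we compute the polynomial
\[
T[t,\sigma]=\sum_{\substack{\tau\colon V_t\to[r]\\ \tau|_{B_t}=\sigma}}\
\prod_{v\in V_t\setminus B_t}c_{v,\tau(v)}\prod_{e\in E_t}W_e(\tau).
\]
Let $t'$, or $t_1$ and $t_2$, denote the children of $t$.
\begin{description}
\item[Leaf Node.] $T[t,\emptyset]=1$.
\item[Introduce Vertex Node.] $T[t,\sigma]=T[t',\sigma|_{B_{t'}}]$.
\item[Introduce Edge Node.] $T[t,\sigma]=W_e(\sigma)\,T[t',\sigma]$ for the new
edge $e$.
\item[Forget Node.]
$T[t,\sigma]=\sum_{j=1}^r c_{v,j}\,T[t',\sigma\cup\{v\mapsto j\}]$ for the
forgotten vertex $v$.
\item[Join Node.] $T[t,\sigma]=T[t_1,\sigma]\,T[t_2,\sigma]$. This holds because
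$V_{t_1}\cap V_{t_2}=B_t$ and $E_{t_1}\cap E_{t_2}=\emptyset$.
\end{description}
The entry at the root is~\eqref{eq:spin}. Each node takes $O(r^{\tw+1})$
operations on polynomials of degree at most $m$.

Every coefficient that occurs is a sum of at most $r^n2^m$ products of at most
$n+3m$ input numbers. Its absolute value is therefore at most $2^{L^{O(1)}}$. If
$Q$ is the product of all denominators in the input, then multiplying the
coefficient by $Q^{n+3m}$ gives an element of $\Z[\im]$. Hence all numbers have
$L^{O(1)}$ bits.
\end{proof}

\subsection{The Randomized Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
We may assume $s\in[0,m]$. For each vertex $v$ let
\begin{equation}\label{eq:product}
f_v(d)=\prod_{a\in X_v}(2^d-2^a).
\end{equation}
This is a polynomial of degree at most $x$ in $2^d$. So it is an exponential sum
of order at most $x+1$, with bases among $1,2,\dots,2^x$, and its coefficients
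can be computed in time $n^{O(1)}$. It vanishes exactly on $X_v$.

View $Z_s$ in~\eqref{eq:Z} as a polynomial in the variables $y_e$. Different sets
$S$ give different monomials, and the monomial of $S$ has a nonzero coefficient
exactly when $S$ is a solution. Thus $Z_s$ is a nonzero polynomial if and only if
there is a solution of size $s$.

Choose the $y_e$ independently and uniformly from $[2m+1]$, compute $Z_s$ by
Lemma~\ref{lem:count}, and accept if $Z_s\ne0$. By the Schwartz--Zippel
lemma~\cite{Schwartz,Zippel}, a nonzero polynomial of degree at most $m$ vanishes
at this point with probability at most $m/(2m+1)<1/2$.
\end{proof}

\begin{remark}
There are only $2^{O(n^2)}$ choices of a graph on $[n]$, lists in $[0,n]$, and a
size $s$. By a union bound, one choice of weights with $O(n^2)$ bits each works
for all of them. So the base $x+1$ is also attained deterministically with
polynomial advice that depends only on $n$.
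\end{remark}

\subsection{The Deterministic Algorithm}

We replace~\eqref{eq:product} by a function that takes no negative values. The
following lemma is proved in Section~\ref{sec:nonneg}.

\begin{lemma}\label{lem:nonneg}
Let $n,x\ge2$ and let $X\subseteq[0,n]$ with $|X|\le x$. In time $n^{O(1)}$ we can
compute an exponential sum $f$ of order at most $\lfloor 5(x+1)/4\rfloor$ such
that $f(d)=0$ for $d\in X$, and $f(d)$ is a positive rational number for
$d\in[0,n]\setminus X$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Apply Lemma~\ref{lem:nonneg} to each list $X_v$ to get $f_v$. Set every $y_e$ to
$1$ and apply Lemma~\ref{lem:count}. Each solution of size $s$ contributes a
positive number to $Z_s$, and every other set of size $s$ contributes zero. Hence
$Z_s>0$ if and only if there is a solution of size $s$.
\end{proof}

\section{Computing Nonnegative Exponential Sums}\label{sec:nonneg}

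We prove Lemma~\ref{lem:nonneg} by alternating two kinds of pieces. A piece of
the first kind has three terms, vanishes at two prescribed points, and is
positive elsewhere. A piece of the second kind has two terms. It is positive
strictly between two prescribed points and negative at these points. We place it
between two pieces of the first kind and scale it so that it cancels them at its
endpoints. In this way five terms produce four zeros.

\subsection{Two Forbidden Degrees}

Let $a<b$ be in $[0,n]$ and put $g=b-a$. For $\lambda=\exp(\im\theta)\in\Qi$ with
$\theta$ real and $\sin(g\theta)\ne0$, define
\[
e_a(d)=\frac{\sin((b-d)\theta)}{\sin(g\theta)},\qquad
e_b(d)=\frac{\sin((d-a)\theta)}{\sin(g\theta)}.
\]
Both functions are rational at integers $d$, and both are $\Qi$-linear
combinations of $\lambda^d$ and $\lambda^{-d}$. They satisfy
\begin{equation}\label{eq:delta}
e_a(a)=e_b(b)=1,\qquad e_a(b)=e_b(a)=0.
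\end{equation}

\begin{lemma}\label{lem:pair}
For each of the following two properties, we can find in time $n^{O(1)}$ such a
number $\lambda$, with $O(\log n)$ bits, for which the property holds.
\begin{enumerate}
\item[\textup{(A)}] $e_a(d)+e_b(d)<1$ for all $d\in[0,n]\setminus\{a,b\}$.
\item[\textup{(B)}] $e_a(d)<0$ and $e_b(d)<0$ for all integers $d$ with $a<d<b$.
\end{enumerate}
\end{lemma}

For (A), we choose $\lambda$ so that $\lambda^a$ and $\lambda^b$ are neighbors
among the points $\lambda^0,\dots,\lambda^n$ on the unit circle. All other points
then lie on one side of the chord between these two.

\begin{proof}
Let $0<\epsilon<\pi/n^2$ and put $\alpha=g\epsilon$, so $0<\alpha<\pi/n$.

For (A), let $\theta=2\pi/g+\epsilon$. Then $\sin(g\theta)=\sin\alpha>0$. With
$\psi=(d-a)\theta$ we have
\[
e_a(d)+e_b(d)=\frac{\sin(\alpha-\psi)+\sin\psi}{\sin\alpha}
=\frac{\cos(\psi-\alpha/2)}{\cos(\alpha/2)}.
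\]
It therefore suffices to show that
\[
\psi-\frac\alpha2=\frac{2\pi(d-a)}{g}+\epsilon\Bigl(d-\frac{a+b}{2}\Bigr)
\]
has distance more than $\alpha/2$ from $2\pi\Z$. The second summand has absolute
value less than $\pi/n$. If $g$ does not divide $d-a$, then the first summand has
distance at least $2\pi/g\ge2\pi/n$ from $2\pi\Z$, so the sum has distance more
than $\pi/n$. If $g$ divides $d-a$ and $d\notin\{a,b\}$, then the distance equals
$\epsilon\,|d-(a+b)/2|$, which is at least $3\alpha/2$.

For (B), let $\theta=\pi/g+\epsilon$. Then $\sin(g\theta)=-\sin\alpha<0$. For
$1\le j\le g-1$ we have $0<j\theta<\pi-\pi/g+\alpha<\pi$. So both numerators are
positive when $a<d<b$.

Each property thus holds for all $\lambda\in\Qi$ on some open arc of the unit
circle of length $\pi/n^2$. Consider the points
\[
\pm\frac{n^2+j\im}{n^2-j\im},\qquad j\in[-n^2,n^2].
\]
With the plus sign, the argument is $2\arctan(j/n^2)$. It runs from $-\pi/2$ to
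$\pi/2$ in steps of at most $2/n^2$. Hence every such arc contains one of these
$O(n^2)$ points. We try them all and test the required property in exact
arithmetic.
\end{proof}

\subsection{Arbitrary Lists}

We combine the pieces by giving them very different growth rates, so that each
one dominates on its own interval. This is the principle behind Viro's
patchworking~\cite{Viro}. A small correction of the coefficients then makes the
zeros exact.

\paragraph*{Grouping the List.}
Split $X$, in increasing order, into consecutive groups $P_0,\dots,P_{2\ell}$. A
group of even index has size $0$ or $2$, and a group of odd index has size $1$ or
$2$.

If $|X|=1$, take $\ell=1$ and the sizes $0,1,0$. Otherwise take
$\ell=\lfloor(|X|+1)/4\rfloor$, so that $4\ell-1\le|X|\le4\ell+2$. Start with all
sizes equal to $2$. Lower $|P_0|$ to $0$ if $|X|\le4\ell$, and lower $|P_1|$ to
$1$ if $|X|$ is odd (in which case $\ell\ge1$). The sizes now add up to $|X|$.
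Since $x\ge2$, in all cases
\begin{equation}\label{eq:order}
|X|+\ell+1\le\lfloor5(x+1)/4\rfloor.
\end{equation}

For $a\in X$, let $j(a)$ be the index of its group. For a group $\{a,b\}$ of size
two, define $e_a$ and $e_b$ by Lemma~\ref{lem:pair}. Use (A) if the index is even
and (B) if it is odd. For a group $\{a\}$, let $e_a$ be the constant function
$1$. For even $j$ put
\[
u_j(d)=1-\sum_{a\in P_j}e_a(d).
\]
By~\eqref{eq:delta} and (A), the function $u_j$ is zero on $P_j$ and positive on
$[0,n]\setminus P_j$.

For odd $j$, let $p_j=\min P_j$ and $p_{j+1}=\max P_j$. Let $p_0=0$ and
$p_{2\ell+1}=n$, and put $I_j=[p_j,p_{j+1}]$ for $j\in[0,2\ell]$. We call groups
and intervals even or odd according to their index. The order of the groups
gives three facts.
\begin{enumerate}
\item[(I1)] An element of $[0,n]\setminus X$ lies in exactly one interval.
\item[(I2)] An element of an even group $P_j$ lies in $I_j$ and in no other
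interval.
\item[(I3)] An element of an odd group $P_j$ lies in $I_j$, in no other odd
interval, and in at least one even interval.
\end{enumerate}

\paragraph*{The Limit Function.}
For $a\in X$ define
\[
\gamma^*_a=
\begin{cases}
1 & \text{if $j(a)$ is even},\\
\sum_{j\text{ even},\ a\in I_j}u_j(a) & \text{if $j(a)$ is odd}.
\end{cases}
\]
These numbers are positive by (I3). Let $\chi_j$ be the indicator function of
$I_j$, and put
\[
F^*(d)=\sum_{j\text{ even}}\chi_j(d)
       -\sum_{a\in X}\gamma^*_a\,\chi_{j(a)}(d)\,e_a(d).
\]

\begin{claim}\label{clm:limit}
$F^*$ is zero on $X$ and positive on $[0,n]\setminus X$.
\end{claim}

\begin{proof}
Collecting the terms of each group gives
\[
F^*(d)=\sum_{j\text{ even}}\chi_j(d)\,u_j(d)
-\sum_{j\text{ odd}}\chi_j(d)\sum_{a\in P_j}\gamma^*_a\,e_a(d).
\]
If $d\in P_j$ with $j$ even, then $F^*(d)=u_j(d)=0$ by (I2). If $d\in P_j$ with
$j$ odd, then the first sum is $\gamma^*_d$ by definition, and the second is
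$\gamma^*_d$ by (I3) and~\eqref{eq:delta}.

If $d\notin X$, let $I_j$ be the unique interval containing $d$. For even $j$ we
get $F^*(d)=u_j(d)>0$. For odd $j$, the point $d$ lies strictly between the two
elements of $P_j$, so $F^*(d)>0$ by (B).
\end{proof}

The function $F^*$ is defined piecewise. It remains to replace the indicator
functions by geometric sequences.

\begin{proof}[Proof of Lemma~\ref{lem:nonneg}]
Let $\beta$ be the least integer that is at least $n+1$, at least $\gamma^*_a$
and $|e_a(d)|$ for all $a\in X$ and $d\in[0,n]$, and at least $1/F^*(d)$ for all
$d\in[0,n]\setminus X$. These rational numbers have $n^{O(1)}$ bits, and so does
$\beta$. Note that $|X|\le\beta$ and $\ell+1\le\beta$. Put $K=11\beta^8$.

For $j\in[0,2\ell]$ and $d\in[0,n]$ let
\[
\phi_j(d)=\sum_{i=1}^{j}(d-p_i),\qquad
\phi(d)=\sum_{i=1}^{2\ell}\max(d-p_i,0),\qquad
w_j(d)=K^{\phi_j(d)-\phi(d)}.
\]
We have
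\[
\phi(d)-\phi_j(d)=\sum_{i=1}^{j}\max(p_i-d,0)+\sum_{i=j+1}^{2\ell}\max(d-p_i,0).
\]
This is $0$ for $d\in I_j$ and at least $1$ otherwise. Therefore
\begin{equation}\label{eq:w}
|w_j(d)-\chi_j(d)|\le1/K\qquad\text{and}\qquad 0<w_j(d)\le1.
\end{equation}
For $\gamma\in\mathbb Q^X$ define
\[
F_\gamma(d)=\sum_{j\text{ even}}w_j(d)-\sum_{a\in X}\gamma_a\,w_{j(a)}(d)\,e_a(d).
\]
By~\eqref{eq:w}, for all $d\in[0,n]$,
\begin{equation}\label{eq:error}
|F_{\gamma^*}(d)-F^*(d)|\le(\beta+\beta^3)/K\le2\beta^3/K.
\end{equation}

\medskip\noindent\emph{Making the zeros exact.}
Define matrices $M$ and $M^*$, indexed by $X\times X$, by
\[
M_{b,a}=w_{j(a)}(b)\,e_a(b),\qquad M^*_{b,a}=\chi_{j(a)}(b)\,e_a(b).
\]
We use the maximum norm on vectors and the induced norm on matrices. Write
$M^*=\mathrm{Id}+A$. By~\eqref{eq:delta}, (I2), and (I3), the entry $A_{b,a}$ can
be nonzero only if $j(b)$ is odd and $j(a)$ is even. Hence $A^2=0$, and
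$(M^*)^{-1}=\mathrm{Id}-A$ has norm at most $2\beta^2$. By~\eqref{eq:w},
\[
\|M-M^*\|\le\beta^2/K\le1/(4\beta^2).
\]
The Neumann series now shows that $M$ is invertible and
$\|M^{-1}\|\le4\beta^2$.

Let $\delta$ be the solution of $M\delta=(F_{\gamma^*}(b))_{b\in X}$, and put
$\gamma=\gamma^*+\delta$. For $b\in X$ we get
$F_\gamma(b)=F_{\gamma^*}(b)-(M\delta)_b=0$. Claim~\ref{clm:limit}
and~\eqref{eq:error} give $\|\delta\|\le8\beta^5/K$. So for every $d\in[0,n]$,
\[
|F_\gamma(d)-F^*(d)|\le\frac{2\beta^3}{K}+\beta^2\|\delta\|
\le\frac{10\beta^7}{K}<\frac1\beta.
\]
Since $F^*\ge1/\beta$ on $[0,n]\setminus X$, the function $F_\gamma$ is positive
there.

\medskip\noindent\emph{Order and running time.}
We output
\[
f(d)=K^{\phi(d)}F_\gamma(d)
=\sum_{j\text{ even}}K^{\phi_j(d)}
 -\sum_{a\in X}\gamma_a\,K^{\phi_{j(a)}(d)}\,e_a(d).
\]
It has the same zeros and signs as $F_\gamma$. Each $K^{\phi_j(d)}$ is a constant
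multiple of $(K^j)^d$. So the first sum has $\ell+1$ terms. In the second sum, a
group $P_j$ of size two uses the two bases $K^j\lambda^{\pm1}$, where $\lambda$ is
the number chosen for that group. A group $P_j$ of size one uses the base $K^j$.
Thus $f$ has order at most $|X|+\ell+1$, and~\eqref{eq:order} gives the claimed
bound.

All exponents of $K$ are $O(n^2)$ in absolute value. Hence the linear system for
$\delta$ has $n^{O(1)}$ bits, and the whole construction takes polynomial time.
\end{proof}

\begin{remark}
Order $|X|+1$ is not always possible for a nonnegative sum. Let $X=\{a\}$ with
$2\le a\le n-2$. The matrix $(f(a-2+i+j))_{0\le i,j\le2}$ has determinant
$-f(a-2)f(a+1)^2-f(a-1)^2f(a+2)<0$. Its rank is at most the order of $f$, so
three terms are needed.
\end{remark}

\section{Half-Induced Matchings}\label{sec:him}

Fix a finite set $X\subseteq\N$. Two vectors $a,b\in\N^k$ are \emph{compatible}
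if no coordinate of $a+b$ lies in $X$. A \emph{representative set} of
$\mathcal S\subseteq\N^k$ is a subset $\mathcal S'\subseteq\mathcal S$ such that
every vector compatible with a member of $\mathcal S$ is also compatible with a
member of $\mathcal S'$.

\begin{definition}[Half-Induced and Induced Matchings \cite{MSS,GMNPR}]
Let $(a_1,b_1),\dots,(a_q,b_q)$ be compatible pairs of vectors in $\N^k$. They
form a \emph{half-induced matching} if $a_i$ and $b_j$ are incompatible whenever
$i<j$. They form an \emph{induced matching} if this holds whenever $i\ne j$.

Let $h(X)$ be the largest size of a half-induced matching for $k=1$. Let
$\mim_k(X)$ be the largest size of an induced matching in dimension $k$, and let
$\mu(X)=\sup_{k\ge1}\mim_k(X)^{1/k}$.
\end{definition}

In a half-induced matching the $a_i$ are distinct, and so are the $b_i$.
Concatenating vectors shows that
\begin{equation}\label{eq:super}
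\mim_{k+k'}(X)\ge\mim_k(X)\cdot\mim_{k'}(X),\qquad \mim_1(X)\ge1.
\end{equation}
In an induced matching, $a_i$ is the only member of $\{a_1,\dots,a_q\}$ that is
compatible with $b_i$. So this set has no representative set other than itself.

We first record a special case of the argument for \cite[Lemma~4.4]{MSS}.

\begin{lemma}\label{lem:interval}
For $x\ge1$ we have $\mu([0,x-1])\ge x+1$.
\end{lemma}

\begin{proof}
At least $(x+1)^k/(kx+1)$ vectors in $[0,x]^k$ have the same coordinate sum. Pair
each such vector $a$ with $\bar a=(x,\dots,x)-a$. Another such vector $a'$ is
compatible with $\bar a$ exactly when $a'\ge a$ in every coordinate, which forces
$a'=a$. So the pairs form an induced matching. Now let $k\to\infty$.
\end{proof}

For the counterexample we encode a random tournament by a set of integers. The
encoding has so few additive relations that every large sumset in it comes from
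a complete bipartite subgraph of the tournament.

\begin{lemma}\label{lem:separation}
For every integer $t\ge1$ there is a hard set $X$ with $h(X)\le8t+3$ and
$\mim_2(X)\ge4^t$.
\end{lemma}

\begin{proof}
Let $N=4^t$ and $q=4t$. Take a uniformly random tournament on $[N]$. Consider
pairs of disjoint $q$-sets $I,J$ such that $i\to j$ for all $i\in I$ and
$j\in J$. The expected number of such pairs is at most
$\binom Nq^2 2^{-q^2}<N^{2q}2^{-q^2}=1$. Fix a tournament with no such pair, and
put
\[
X_0=\{4^i+4^{N+j}: i\to j\},\qquad X=X_0\cup\{0,2,3\}.
\]
The set $X$ is hard, since $1\notin X$.

\medskip\noindent\emph{A large induced matching.}
For $i\in[N]$ let $a_i=(4^i,4^{N+i})$ and $b_i=(4^{N+i},4^i)$. The first
coordinate of $a_i+b_j$ lies in $X$ if and only if $i\to j$. The second lies in
$X$ if and only if $j\to i$. Hence $a_i$ and $b_j$ are compatible exactly when
$i=j$, and $\mim_2(X)\ge N$.

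\medskip\noindent\emph{No large half-induced matching.}
Suppose there is a half-induced matching of size $2q+4$ in dimension one. Let $U$
consist of the $q$ largest among its first $q+4$ left endpoints. Let $W$ consist
of its last $q$ right endpoints. Then $U+W\subseteq X$. All members of $U$ are at
least $4$, so in fact $U+W\subseteq X_0$. For $u\in U$ and $w\in W$, write
\[
u+w=4^{i(u,w)}+4^{N+j(u,w)},\qquad i(u,w)\to j(u,w).
\]
We view these sums as a table with rows $U$ and columns $W$. The entries of each
row are distinct, and so are those of each column.

Let $u'\ne u$ and $w'\ne w$. Compare the base-$4$ digits in
\[
(u+w)+(u'+w')=(u+w')+(u'+w).
\]
There are no carries. So $i(u,w)$ equals $i(u,w')$ or $i(u',w)$, and $j(u,w)$
equals $j(u,w')$ or $j(u',w)$. Neither $u+w'$ nor $u'+w$ shares both indices with
$u+w$. Hence one of them shares only the index $i$ with $u+w$, and the other
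shares only the index $j$.

We can vary $u'$ and $w'$ independently. It follows that either $i$ is constant
on row $u$ and $j$ is constant on column $w$, or the same holds with $i$ and $j$
exchanged. No row or column has both indices constant, and every row meets every
column. So the same alternative holds for all $(u,w)$.

After exchanging $U$ and $W$ if necessary, $i$ depends only on $u$ and $j$
depends only on $w$. Both maps are injective. Their images $I$ and $J$ are
$q$-sets with $i\to j$ for all $i\in I$ and $j\in J$. They are disjoint because a
tournament has no loops. This contradicts the choice of the tournament, so
$h(X)\le2q+3=8t+3$.
\end{proof}

\section{Lower Bounds for the Decision Version}\label{sec:lower}

As in~\cite{MSS}, we first allow vertices that impose arbitrary relations on
their edges, and then replace these vertices by gadgets.

\begin{definition}[Realization]
A \emph{gadget} is a simple graph with lists, together with $p\ge1$ dangling
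edges attached to distinct vertices. It \emph{realizes} a relation
$R\subseteq\{0,1\}^p$ if the selections of dangling edges that extend to a
solution of the gadget are exactly those in $R$. A family $\mathcal F$ of lists
is \emph{universal} if every relation is realized by a gadget with lists from
$\mathcal F$.
\end{definition}

\begin{lemma}\label{lem:reduction}
Let $\mathcal F$ be a universal family of finite lists, let $Y\in\mathcal F$, and
let $1\le c<\mu(Y)$. Then \AF\ with lists from $\mathcal F$ cannot be solved in
time $c^{\pw}n^{O(1)}$, unless SETH fails.
\end{lemma}

\begin{lemma}\label{lem:universal}
The family $\mathcal F_2=\{\emptyset,\{0\},\{2\},\{1,2\}\}$ is universal. So is
$\{X\}$ for every hard set $X$.
\end{lemma}

In particular, for every hard $X$ the base for $X$-\AF\ is at least $\mu(X)$
under SETH. The two remaining theorems follow.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
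Let $Y=[0,x-1]$ and $\mathcal F=\mathcal F_2\cup\{Y\}$. All lists in $\mathcal F$
have size at most $x$. Apply Lemmas~\ref{lem:interval}, \ref{lem:reduction},
and~\ref{lem:universal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Take $X$ from Lemma~\ref{lem:separation}. By~\eqref{eq:super}, there is an
induced matching of size $4^{t\lfloor k/2\rfloor}$ in dimension $k$. Its left
endpoints form the set required in the first statement. Since $\mu(X)\ge2^t$, the
second statement follows from Lemmas~\ref{lem:reduction}
and~\ref{lem:universal}.
\end{proof}

\subsection{High-Level Construction}

We use the grid layout that is standard for such bounds~\cite{LMS,MSS}. As
in~\cite{GMNPR}, an induced matching in high dimension carries the assignment
from one column to the next.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Since $c<\mu(Y)$, by~\eqref{eq:super} there is a $k$ with $\mim_k(Y)>2c^k$. Hence
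there is an integer $g\ge1$ with $c^k<2^g\le\mim_k(Y)$. Fix an induced matching
$(a_\alpha,b_\alpha)$ in dimension $k$, indexed by $\alpha\in\{0,1\}^g$. Let $D$
be the largest coordinate that occurs in it. The numbers $k$, $g$, and $D$ are
constants.

Consider a CNF formula with $\nu$ variables and clauses $C_1,\dots,C_M$, where we
may assume $M\ge2$. Split the variables into $\rho=\lceil\nu/g\rceil$ groups of
size $g$, adding dummy variables if needed.

\medskip\noindent\emph{Construction.}
For $i\in[\rho]$ and $j\in[M]$, create a vertex $R_{i,j}$ that will carry a
relation. For $i<\rho$, join $R_{i,j}$ to $R_{i+1,j}$. This edge is the
\emph{lower} edge of $R_{i,j}$ and the \emph{upper} edge of $R_{i+1,j}$. The
missing upper edge of $R_{1,j}$ counts as unselected, and the missing lower edge
of $R_{\rho,j}$ counts as selected.

For $i\in[\rho]$, $j\in[M-1]$, and $l\in[k]$, create a vertex $v_{i,j,l}$ with
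list $Y$. Join it by $D$ parallel edges to each of $R_{i,j}$ and $R_{i,j+1}$.

The vertex $R_{i,j}$ accepts a selection of its edges if there is an assignment
$\alpha\in\{0,1\}^g$ to group $i$ with the following properties.
\begin{itemize}
\item If $j<M$, exactly $a_\alpha[l]$ edges to $v_{i,j,l}$ are selected, for each
$l$.
\item If $j>1$, exactly $b_\alpha[l]$ edges to $v_{i,j-1,l}$ are selected, for
each $l$.
\item If the lower edge is selected, then the upper edge is selected or $\alpha$
satisfies $C_j$.
\end{itemize}
Replace each $R_{i,j}$ by a gadget that realizes its relation. The arities are at
most $2kD+2$, so a fixed finite collection of gadgets suffices. The dangling
edges of a gadget are attached to distinct vertices, so the resulting graph is
simple. It has $O(\rho M)$ vertices.

\medskip\noindent\emph{Correctness.}
Given a solution, choose a witness $\alpha_{i,j}$ for each $R_{i,j}$. The lists
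of the vertices $v_{i,j,l}$ force $a_{\alpha_{i,j}}$ and $b_{\alpha_{i,j+1}}$ to
be compatible. Hence $\alpha_{i,j}=\alpha_{i,j+1}$, and the witnesses define one
assignment to all variables. In each column $j$, some $R_{i,j}$ has an unselected
upper edge and a selected lower edge. So this assignment satisfies $C_j$.

Conversely, take a satisfying assignment. Select edges at the vertices
$v_{i,j,l}$ in the numbers that it prescribes. Select the lower edge of $R_{i,j}$
exactly when one of the first $i$ groups satisfies $C_j$. This selection
satisfies all lists and relations.

\medskip\noindent\emph{Pathwidth.}
Take one bag for each pair $(j,i)$, in lexicographic order. The bag contains the
gadgets of $R_{i-1,j}$ and $R_{i,j}$, all $v_{i',j,l}$ with $i'\le i$, and all
$v_{i',j-1,l}$ with $i'\ge i$, as far as these exist. The vertex $v_{i,j,l}$
occurs exactly in the bags from $(j,i)$ to $(j+1,i)$. Each gadget occurs in at
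most two consecutive bags, and every edge is covered. This is a path
decomposition of width $k\rho+O(1)=k\nu/g+O(1)$.

An algorithm with running time $c^{\pw}n^{O(1)}$ would therefore decide the
formula in time $(c^{k/g})^{\nu}(\nu+M)^{O(1)}$. Since $c^{k/g}<2$, this
contradicts SETH.
\end{proof}

\subsection{Realizing the Relations}

The second statement of Lemma~\ref{lem:universal}, and the gadgets for it, are
from \cite[Section~5.2]{MSS}. We include a proof that covers both statements.

\begin{proof}[Proof of Lemma~\ref{lem:universal}]
We use four kinds of vertices.
\begin{itemize}
\item A \emph{free} vertex allows every selection of its edges.
\item A \emph{clause} vertex requires at least one selected edge.
\item A \emph{copy} vertex has three edges and requires that all or none are
selected.
\item A \emph{guard} vertex has two edges. It allows selecting exactly one and
forbids selecting both. It may or may not allow selecting neither.
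\end{itemize}

Write the given relation as a CNF formula with one clause for each rejected
tuple. Create a clause vertex for each clause. For each variable, create a path
that starts with its dangling edge, passes through one copy vertex for each
occurrence of the variable, and ends in a free vertex. For a positive occurrence,
join the copy vertex to the clause vertex. For a negative occurrence, join them
through a guard vertex.

Fix a selection of the dangling edges. Then every copy and guard vertex can be
satisfied, and the edge of an occurrence at its clause vertex can be selected if
and only if the literal is true. These choices are independent for different
occurrences. So the gadget realizes the relation.

For $\mathcal F_2$, the four kinds of vertices have the lists $\emptyset$,
$\{0\}$, $\{1,2\}$, and $\{2\}$, in this order.

Now let $X$ be hard, and let $q=\min(\N\setminus X)\ge1$. Take $K_{q+1}$ and
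replace one edge by two dangling edges. Every vertex has $q$ incident edges, so
the only solution selects all edges. Attach both dangling edges of $\max X+1$
copies of this graph to a new vertex. That vertex is free with respect to any
further edges. If we end one dangling edge of another copy in a free vertex, the
other becomes a single \emph{forced} edge.

A vertex with $\max X$ forced edges is a clause vertex. Since $X$ is hard and
finite, there are $a\ge1$ and $g\ge2$ with $X\cap[a,a+g+1]=[a+1,a+g]$. A vertex
with $a-1$ forced edges and two further edges is a guard vertex. A vertex with
$a$ forced edges and $g+1$ further edges requires all or none of these further
edges. Ending $g-2$ of them in separate free vertices gives a copy vertex.
\end{proof}

\end{document}
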